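\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,bm,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\NN}{\mathbb N}
\newcommand{\XX}{\mathbb X}
\newcommand{\YY}{\mathbb Y}
\newcommand{\BB}{\mathbb B}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\bp}{{\bm p}}
\newcommand{\bq}{{\bm q}}
\newcommand{\bu}{{\bm u}}
\newcommand{\bv}{{\bm v}}
\newcommand{\ba}{{\bm a}}
\newcommand{\bb}{{\bm b}}
\newcommand{\bw}{{\bm w}}
\newcommand{\bz}{{\bm z}}
\newcommand{\cp}{\trianglelefteq}

\begin{document}
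\title[Mixed-norm Lebesgue spaces of arbitrary depth]{Isomorphic classification of mixed-norm Lebesgue spaces of arbitrary depth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We classify up to isomorphism the mixed-norm spaces $L_{p_1}(L_{p_2}(\cdots L_{p_d}))$ for all $d$ and all $0<p_1,\dots,p_d\le\infty$. The only coincidences are those generated by $L_p(L_p)\simeq L_p$ and, in the innermost position, by $L_p(L_2)\simeq L_p$ for $1<p<\infty$. We also determine when one of these spaces is isomorphic to a complemented subspace of another.
\end{abstract}
\maketitle

\section{Introduction}\noindent
A mixed norm is determined by an ordered list of exponents, and it is natural to ask how much of that list can be recovered from the isomorphism class of the space. For the matrix spaces $\ell_q(\ell_p)$, $1\le p,q\le\infty$, both exponents can be recovered. This was proved by Cembranos and Mendoza \cite{CM} and extended to $0<p,q\le\infty$ by Albiac and Ansorena \cite{AA}. For function spaces one has to allow for the classical isomorphism
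\begin{equation}\label{eq:Pel}
L_q(L_2)\simeq L_q,\quad 1<q<\infty
\end{equation}
(see \cite{Pel}). Raynaud's embedding theorems \cite{Ray} separate most of the separable Banach spaces $L_q(L_p)$, and Ansorena and Bello obtained the full answer for two exponents in the locally convex range.

\begin{theoremintro}[\cite{AB}]\label{thm:AB}
Let $1\le p,q,r,s\le\infty$, $(p,q)\ne(r,s)$. The Bochner spaces $L_q(L_p)$ and $L_s(L_r)$ are isomorphic exactly when $1<q=s<\infty$ and $\{p,r\}=\{2,q\}$.
\end{theoremintro}

In the sequel \cite{AB2} they found the $\ell_p$-subspaces of $L_s(L_r)$ for $0<r,s<\infty$ and, for exponents at least one, compared $L_s(L_r)$ with its partly atomic relatives.

Here we remove both the restriction on the number of exponents and the restriction on their size. A \emph{word} is a finite, possibly empty, sequence $\bp=(p_1,\dots,p_d)$ of \emph{letters} in $(0,\infty]$. Following Benedek and Panzone \cite{BP}, let $L_\bp$ be the space of measurable functions on $[0,1]^d$ for which
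\[
\norm{f}_\bp=\norm{x_1\mapsto\norm{f(x_1,\cdot)}_{(p_2,\dots,p_d)}}_{p_1}<\infty.
\]
The empty word gives the scalar field, real or complex. To obtain the \emph{reduced form} $\bp^\circ$ of $\bp$, first replace each run of equal consecutive letters with a single letter. Then delete the last letter if it is $2$ and is immediately preceded by a letter in $(1,\infty)$. We call $\bp$ \emph{reduced} if $\bp=\bp^\circ$.

\begin{theoremintro}\label{thm:Main}
Let $\bp$ and $\bq$ be arbitrary words. Then $L_\bp\simeq L_\bq$ if and only if $\bp^\circ=\bq^\circ$.
\end{theoremintro}

We deduce this from a description of the relation $\XX\cp\YY$, which means that $\XX$ is isomorphic to a complemented subspace of $\YY$. A word is \emph{convex} if all its letters lie in $[1,\infty]$. The \emph{tail} of a word is its longest convex final segment, and the \emph{head} is what precedes the tail. Given convex words $\bp=(p_k)_{k=1}^d$ and $\bq=(q_j)_{j=1}^m$, we write $\bp\preceq\bq$ if there are $j_1<\dots<j_d$ with $p_k=q_{j_k}$ for all $k$, except that when $p_d=2$ we only ask of $j_d$ that $1<q_{j_d}<\infty$.

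\begin{theoremintro}\label{thm:Comp}
Let $\bp$ and $\bq$ be reduced words, with tails $\ba$ and $\bb$. Then $L_\bp\cp L_\bq$ if and only if $\bp$ and $\bq$ have the same head and $\ba\preceq\bb$.
\end{theoremintro}

The space $L_\bp$ coincides with the iterated Bochner space unless a letter other than the first is infinite. Our arguments also apply to the Bochner spaces $L_q(L_\infty)$, so we obtain the following.

\begin{theoremintro}\label{thm:Two}
Theorem~\ref{thm:AB} holds for all $0<p,q,r,s\le\infty$.
\end{theoremintro}

There are two difficulties. First, a long word is not determined by its short subsequences, so it is not enough to know which spaces $\ell_p$ or $\ell_q(\ell_p)$ are complemented in $L_\bq$. We instead attach a random array to a complemented disjoint family and read off from it all the positions $j_1,\dots,j_d$ at once. Second, if some letter is smaller than one, then $L_\bq$ has no nonzero finite-dimensional complemented subspace, so the local method of \cite{AB} is not available. For these spaces we prove an atomic representation of operators and use it to reduce the problem to the convex case. The representation is modelled on those of Kwapie\'n \cite{Kw} and Kalton \cite{K78,K80}. Kalton also studied isomorphisms between vector-valued $L_p$-spaces, $p<1$, in \cite{K81}.

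Section~\ref{sec:prelim} collects elementary facts. Section~\ref{sec:local} treats the finite-dimensional problem for convex words, and Section~\ref{sec:operators} contains the representation theorem. Theorems~\ref{thm:Main} and~\ref{thm:Comp} are proved in Section~\ref{sec:proof}. In Section~\ref{sec:Bochner} we prove Theorem~\ref{thm:Two} and answer a question from \cite{AB} on complemented copies of $\ell_p$.

\section{The basics of \texorpdfstring{$L_\bp$}{Lp}-spaces}\label{sec:prelim}\noindent
We write $\XX\cp_C\YY$ if there are operators $J\colon\XX\to\YY$ and $P\colon\YY\to\XX$ with $PJ=\Id$ and $\norm J\norm P\le C$. For sequences of spaces, $(\XX_n)\cp(\YY_n)$ means that $\XX_n\cp_C\YY_n$ with $C$ independent of $n$.

Put $\NN_n=\{1,\dots,n\}$, and let $\ell_\bp^n$ be the analogue of $L_\bp$ on $\NN_n^d$ with counting measures. Unit vectors are denoted by $e_i$. Concatenation of words is written as juxtaposition, $t\bp$ is obtained by multiplying every letter by $t$, and, for convex $\bp$, $\bp'$ is obtained by conjugating every letter.

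The monotone convergence theorem holds for $\norm{\cdot}_\bp$, and
\begin{equation}\label{eq:convexify}
\norm{f}_{t\bp}=\norm{|f|^t}_\bp^{1/t},\quad 0<t<\infty.
\end{equation}
If $s\le1$ does not exceed any letter of $\bp$, then $\norm\cdot_\bp$ is an $s$-norm that dominates the $L_s$-norm of the cube.

\subsection{Vector-valued notation}
Let $\bv$ be a word and $\bb$ a convex word. We regard $h\in L_{\bv\bb}$ as a function from the cube of $\bv$ into the Banach space $L_\bb$, called the \emph{fiber}. We set $[h](y)=\norm{h(y)}$, so that $\norm h=\norm{[h]}_\bv$. The same notation applies to $L_\bv(\ell_\bb^n)$. We call both kinds of spaces \emph{spaces over $\bv$}, and we always use Borel representatives of their elements. A space $\YY$ over $\bv$ has the following properties.
\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} It is a module over the bounded measurable functions of $y$.
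\item\label{P2} If $h_n\in\YY$, $h_n(y)\to h(y)$ in the fiber for a.e.\ $y$, and $[h]\in L_\bv$, then $h\in\YY$.
\item\label{P3} For some $s>0$, it injects continuously into a separable $s$-normed space.
\end{enumerate}
For \ref{P2}, note that $(h_n)$ is Cauchy in measure on the whole cube. For \ref{P3}, take an $L_s$-space.

\subsection{Isomorphisms and projections}
\begin{lemma}\label{lem:easy}
For every word $\bp$ we have $L_\bp\simeq L_{\bp^\circ}$. If $\bu$ is a word and $\ba\preceq\bb$ are convex words, then $L_{\bu\ba}\cp L_{\bu\bb}$.
\end{lemma}
\begin{proof}
Two equal consecutive letters are merged by a measure-preserving isomorphism between $[0,1]^2$ and $[0,1]$. A final $2$ is removed by applying \eqref{eq:Pel} in the innermost variables.

By the inequalities of Minkowski and H\"older, integrating out a variable belonging to $\bb$ is a contractive projection on $L_{\bu\bb}$. Hence we may delete any letters of $\bb$. Finally, we apply $L_2\cp L_q$, $1<q<\infty$, in the last remaining variable if needed.
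\end{proof}

Let $L_\bp|_S$ be the band of functions in $L_\bp$ that vanish off $S$.

\begin{lemma}\label{lem:band}
If $\ba$ is convex and $S$ has positive measure, then $\ell_\ba^n\cp_2L_\ba|_S$ for all $n$. Also, $L_\bu(\ell_\ba^n)\cp_2L_{\bu\ba}$ for every word $\bu$.
\end{lemma}
\begin{proof}
Let $d$ be the length of $\ba$. By the Lebesgue density theorem, some cube splits into congruent subcubes $(D_i)_{i\in\NN_n^d}$ with $|S\cap D_i|\ge|D_i|/2$. Let $Je_i=\chi_{S\cap D_i}$, and let $Pf$ be the family of averages of $f$ over these sets. H\"older's inequality gives $\norm J\norm P\le2$. For the second assertion, apply $J$ and $P$ in each fiber.
\end{proof}

\subsection{Finite-dimensional approximation}
\begin{lemma}\label{lem:approx}
Let $\bv$ be a word, $\bb$ a convex word, $H\subset L_{\bv\bb}$ a finite set and $\varepsilon>0$. There are $N$ and positive module maps
\[
Q\colon L_{\bv\bb}\to L_\bv(\ell_\bb^N),\quad I\colon L_\bv(\ell_\bb^N)\to L_{\bv\bb},
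\]
neither of which increases $[\,\cdot\,]$, such that $\norm{IQh-h}\le\varepsilon$ for all $h\in H$.
\end{lemma}
\begin{proof}
Suppose first that $\bb=(q)$. Put $\phi=\sum_{h\in H}|h|$ and fix $0<\delta<1$. Partition the support of $\phi$, according to the values of the functions $h/\phi$, into sets $D_1,\dots,D_N$ on which these functions oscillate by at most $\delta$. Let $f_l=\phi\chi_{D_l}/[\phi\chi_{D_l}]$, with $0/0=0$. If $q<\infty$, let $g_l=f_l^{q-1}\chi_{D_l}$. If $q=\infty$, let $g_l(y,\cdot)$ be the $L_1$-normalized indicator of $\{f_l(y,\cdot)>1-\delta\}$. Set
\[
Qh=\Big(\int_0^1h(\cdot,t)g_l(\cdot,t)\,dt\Big)_{l=1}^N,\quad I\big((\psi_l)_{l=1}^N\big)=\sum_{l=1}^N\psi_lf_l.
\]
These maps do not increase $[\,\cdot\,]$, and $IQ$ multiplies $\phi\chi_{D_l}$ by a function of $y$ with values in $[1-\delta,1]$. Hence $[IQh-h]\le3\delta[\phi]$ for $h\in H$.

If $\bb=\bb_0q$, use this case to pass to $L_{\bv\bb_0}(\ell_q^N)$, and apply the induction hypothesis to the coordinates of the functions $Qh$. The resulting maps are positive, so they act coordinatewise on $\ell_q^N$-valued functions with the same bounds. Compose, and pad with zeros to make the dimensions equal.
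\end{proof}

\section{Complemented copies of \texorpdfstring{$\ell_\bp^n$}{finite mixed-norm spaces}}\label{sec:local}\noindent
In this section all words are convex. Our goal is the following result.

\begin{theorem}\label{thm:local}
Let $\bp$ and $\bq$ be convex words, with $\bp$ reduced. If $(\ell_\bp^n)\cp(\ell_\bq^{N(n)})$ for some function $N$, then $\bp\preceq\bq$.
\end{theorem}

We may assume that both words are nonempty. The complex space $\ell_\bq^N$, regarded as a real space, is uniformly complemented in the real space $\ell_\bq^{2N}$. So we use real scalars throughout this section.

\subsection{Disjoint families}
Given a nonnegative function $w$ on $\NN_N^m$ and $0\le j\le m$, let $w^{(j)}$ be the function of the first $j$ coordinates obtained by summing over the others. A \emph{row} of $\NN_n^d$ is a subset obtained by fixing the first $d-1$ coordinates.

As in \cite[Section 3]{CK}, we study a complemented disjoint family through the products of its vectors and functionals. The first step of the next proof is a stability estimate for Lozanovskii's factorization \cite{Loz}.

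\begin{proposition}\label{prop:disjoint}
Let $\bp=(p_k)_{k=1}^d$ and $\bq=(q_j)_{j=1}^m$ be nonempty convex words, with $p_k\ne p_{k+1}$ for $k<d$. Suppose that there is $C$ such that, for every $n$, there are $N$ and nonnegative functions $a_i$, $b_i$ on $\NN_N^m$, $i\in\NN_n^d$, with the following properties: the products $w_i=a_ib_i$ have pairwise disjoint supports, $\langle a_i,b_i\rangle\ge1$, and
\begin{equation}\label{eq:upper}
\Big\|\sum_{i\in S}a_i\Big\|_\bq\le C\norm{\chi_S}_\bp,\quad
\Big\|\sum_{i\in S}b_i\Big\|_{\bq'}\le C\norm{\chi_S}_{\bp'},\quad S\subseteq\NN_n^d.
\end{equation}
Then there are $1\le j_1<\dots<j_d\le m$ with $p_k=q_{j_k}$ for all $k$.

Suppose, in addition, that there are $K$ and $0\le m_0\le m$, independent of $n$, such that no point lies in the support of $w_i^{(m_0)}$ for more than $K$ indices $i$ of any one row. Then we can choose $j_d\le m_0$.
\end{proposition}
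\begin{proof}
Decreasing $a_i$ and $b_i$, we assume that both have the same support as $w_i$ and that $w_i$ has sum one. Write $a_S$, $b_S$ and $w_S$ for the sums over $i\in S$, so that $w_S=a_Sb_S$.

\emph{Step 1: factorization.} On the support of $w_S$ put
\[
F_S=\prod_{j=1}^m\big(w_S^{(j)}/w_S^{(j-1)}\big)^{1/q_j},\quad
G_S=\prod_{j=1}^m\big(w_S^{(j)}/w_S^{(j-1)}\big)^{1/q_j'},
\]
and let both be zero elsewhere. Then $F_SG_S=w_S/|S|$. Computing the norms from the last variable outwards gives $\norm{F_S}_\bq=\norm{G_S}_{\bq'}=1$.

Suppose that $\norm{\chi_S}_\bp=\lambda$ and $\norm{\chi_S}_{\bp'}=|S|/\lambda$, and put $z=a_S/(\lambda F_S)$. With respect to the probability $w_S/|S|$, the means of $z$ and $1/z$ are $\langle a_S,G_S\rangle/\lambda$ and $\lambda\langle F_S,b_S\rangle/|S|$. Both are at most $C$. Hence
\begin{equation}\label{eq:Loz}
\sum_\eta\frac{w_S(\eta)}{|S|}\left|\log\frac{a_S(\eta)}{\lambda F_S(\eta)}\right|\le2C.
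\end{equation}

\emph{Step 2: a random array.} Let $\Gamma$ be the group of permutations of $\NN_n^d$ that preserve the length of the common initial segment of any two points. Put $o=(1,\dots,1)$. Choose $g\in\Gamma$ uniformly at random, then choose $\eta\in\NN_N^m$ with law $w_{g(o)}$, and define
\[
\rho_{j,i}=w_{g(i)}^{(j)}(\eta)\big/w_{g(o)}^{(j)}(\eta),\quad 0\le j\le m,\ i\in\NN_n^d.
\]
We have $\rho_{0,i}=\rho_{j,o}=1$, and $\rho_{m,i}=0$ for $i\ne o$. Summing over $\eta_{j+1}$ shows that $\EE(\rho_{j+1,i}\mid g,\eta_1,\dots,\eta_j)\le\rho_{j,i}$. Therefore, for $\varepsilon>0$,
\begin{equation}\label{eq:super}
\EE\rho_{j,i}\le1,\quad\EE\big(\rho_{j+1,i}\,\chi_{\{\rho_{j,i}<\varepsilon\}}\big)\le\varepsilon.
\end{equation}

Let $T_k$ be the set of $i\in\NN^d$ whose first coordinate different from $1$ is the $k$th. For a box $\Delta=\NN_{n_1}\times\dots\times\NN_{n_d}$ with $2\le n_k\le n$, put
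\[
R_j(\Delta)=\sum_{i\in\Delta}\rho_{j,i},\quad
\mu_{j,k}(\Delta)=\frac1{|\Delta\cap T_k|}\sum_{i\in\Delta\cap T_k}\rho_{j,i}.
\]
The elements of $\Gamma$ that fix $o$ preserve the law of the array, and those that also preserve $\Delta$ act transitively on $\Delta\cap T_k$. Hence, for $i\in\Delta\cap T_k$,
\begin{equation}\label{eq:exchange}
\EE\big(\rho_{j,i}\,\chi_{\{\mu_{j,k}(\Delta)<\varepsilon\}}\big)
=\EE\big(\mu_{j,k}(\Delta)\,\chi_{\{\mu_{j,k}(\Delta)<\varepsilon\}}\big)\le\varepsilon.
\end{equation}
Since the stabilizer of $\Delta$ is transitive on $\Delta$, the conditional law of $\eta$ given $g(\Delta)=S$ is $w_S/|S|$. Apply \eqref{eq:Loz} to $S=g(\Delta)$ with $\lambda=\prod_kn_k^{1/p_k}$, and to $S=\{g(o)\}$ with $\lambda=1$. As $a_{g(\Delta)}(\eta)=a_{g(o)}(\eta)$, subtraction gives
\begin{equation}\label{eq:entropy}
\EE\left|\sum_{k=1}^d\frac{\log n_k}{p_k}-\sum_{j=1}^m\frac1{q_j}\log\frac{R_{j-1}(\Delta)}{R_j(\Delta)}\right|\le4C.
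\end{equation}

\emph{Step 3: passing to the limit.} Extend the arrays by zero to $i\in\NN^d$. Their laws are tight by \eqref{eq:super}. So, along a subsequence of values of $n$, they converge in distribution to an array for which we keep the same notation. The upper bounds in \eqref{eq:super}, \eqref{eq:exchange} and \eqref{eq:entropy} now hold for all boxes, because the integrands are nonnegative and lower semicontinuous. In particular, almost surely, $\rho_{j,i}=0$ implies $\rho_{j+1,i}=0$.

Let $\nu(k)$ be the least $j$ such that $\rho_{j,i}=0$ for all $i\in T_1\cup\dots\cup T_k$. Then $0=\nu(0)<\nu(1)\le\dots\le\nu(d)\le m$. Put
\[
M_j(\Delta)=\prod_{k\colon\nu(k)>j}n_k.
\]
We claim that $\log(R_j(\Delta)/M_j(\Delta))$ is bounded in probability along any sequence of boxes all of whose sides tend to infinity.

If $j\ge\nu(d)$, then $R_j=M_j=1$. On the event $A=\{\nu(k-1)\le j<\nu(k)\}$ we have
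\[
\frac{\mu_{j,k}(\Delta)}2\le\frac{R_j(\Delta)}{M_j(\Delta)}\le1+\sum_{l=k}^d\mu_{j,l}(\Delta),
\]
because $|\Delta\cap T_l|=(n_l-1)n_{l+1}\cdots n_d$. The right-hand side has mean at most $d+1$. For the left-hand side, note that on $A$ some $\rho_{j,i}$, $i\in T_k$, is positive. So, given $\delta>0$, there are a finite set $T\subset T_k$ and $c>0$ such that $\sum_{i\in T}\rho_{j,i}\ge c$ on $A$, outside an event of probability at most $\delta$. Once $\Delta\supseteq T$, \eqref{eq:exchange} gives
\[
\PP\big(A\cap\{\mu_{j,k}(\Delta)<\varepsilon\}\big)\le\delta+|T|\varepsilon/c.
\]
This proves the claim.

By the claim and \eqref{eq:entropy}, the variables $\sum_k(1/p_k-1/q_{\nu(k)})\log n_k$ are bounded in probability along any such sequence. Take $n_k=2^{tc_k}$ with $(c_k)\in\NN^d$ fixed, and let $t\to\infty$. We get $\sum_k(1/p_k-1/q_{\nu(k)})c_k=0$ almost surely. Since $(c_k)$ is arbitrary, $q_{\nu(k)}=p_k$ almost surely for all $k$. Consecutive letters of $\bp$ differ, so $\nu$ is strictly increasing, and almost any realization of $\nu$ gives the required indices.

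Under the additional hypothesis, the $n$th array satisfies, by symmetry, $\PP(\rho_{m_0,i}>0)\le K/(n-1)$ for $i\in T_d$. In the limit, $\rho_{m_0,i}=0$ for all $i\in T_d$. Thus $\nu(d)\le\max\{\nu(d-1),m_0\}$, and so $\nu(d)\le m_0$.
\end{proof}

\subsection{A trace estimate}
Square functions will make our families disjoint at the cost of appending a letter $2$ to $\bq$. To control this extra letter we adapt the Gaussian argument of Casazza and Kalton \cite[Section 2]{CK}.

For an operator $A$ on $\ell_2^n$, put $\ell(A)=\EE\norm{A\gamma}$, where $\gamma$ is a standard Gaussian vector. We have $\norm A\le2\ell(A)$, and $\ell(A\Pi)\le\ell(A)$ for every orthogonal projection $\Pi$. If $(\xi_i)$ is orthonormal, then $\ell(A)\ge\EE\max_i|\gamma_i|\norm{A\xi_i}$. Consequently, for each $\delta>0$ there is $K(\delta)$ such that
\begin{equation}\label{eq:Gauss}
|\{i\colon\norm{A\xi_i}>\delta\,\ell(A)\}|\le K(\delta)
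\end{equation}
for all $A$ and all orthonormal systems. If $A$ and $B$ map $\ell_2^n$ into spaces in duality, put $\langle A,B\rangle=\sum_l\langle Ae_l,Be_l\rangle$. This does not depend on the orthonormal basis.

\begin{lemma}\label{lem:trace}
Let $\bw$ be a word with letters in $\{1,\infty\}$, and let $\varepsilon>0$. There is $\delta>0$, independent of $n$ and $N$, such that $|\langle A,B\rangle|\le\varepsilon$ whenever $A\colon\ell_2^n\to\ell_\bw^N$ and $B\colon\ell_2^n\to\ell_{\bw'}^N$ satisfy $\ell(A)\le1$, $\ell(B)\le1$ and $\norm B\le\delta$.
\end{lemma}
\begin{proof}
For the empty word, $|\langle A,B\rangle|\le\norm A\norm B\le2\delta$. It suffices to show that the statement passes from $\bw$ to the words $(1)\bw$ and $\bw'$. Let $\delta$ correspond to $\bw$ and $\varepsilon$.

For $(1)\bw$, split $A=(A_t)$ and $B=(B_t)$ according to the first coordinate. Then $\sum_t\ell(A_t)\le1$, $\ell(B_t)\le1$ and $\norm{B_t}\le\delta$. So $|\langle A,B\rangle|\le\sum_t\varepsilon\,\ell(A_t)\le\varepsilon$.

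Passing to $\bw'$ amounts to assuming that $\norm A$, rather than $\norm B$, is small. Take a maximal orthonormal system $(\xi_i)$ with $\norm{B\xi_i}>\delta$, and let $\Pi$ be the projection onto its orthogonal complement. Then $\norm{B\Pi}\le\delta$ and, by \eqref{eq:Gauss},
\[
|\langle A,B\rangle|\le|\langle A,B\Pi\rangle|+\sum_i|\langle A\xi_i,B\xi_i\rangle|\le\varepsilon+2K(\delta)\norm A.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
For each $n$, let $J\colon\ell_\bp^n\to\ell_\bq^N$ and $P\colon\ell_\bq^N\to\ell_\bp^n$ satisfy $PJ=\Id$ and $\norm J,\norm P\le C$. Put $a_i=|Je_i|\otimes e_i$ and $b_i=|P^*e_i|\otimes e_i$, where the new last variable carries the $\ell_2$-norm. By Khintchine's inequality,
\begin{equation}\label{eq:square}
\Big\|\Big(\sum_{i\in S}|Je_i|^2\Big)^{1/2}\Big\|_\bq\le\sqrt2\,\EE\Big\|\sum_{i\in S}\pm Je_i\Big\|_\bq\le\sqrt2\,C\norm{\chi_S}_\bp,
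\end{equation}
and likewise for $P^*$. By Proposition~\ref{prop:disjoint}, $\bp$ is a subsequence of $\bq2$. This finishes the proof unless $\bp$ ends in $2$.

Write $\bq=\bz\bw$, where $\bw$ is the longest final segment with letters in $\{1,\infty\}$, and let $m_0$ be the length of $\bz$. If $\bp=(2)$, we must show that $m_0>0$. Otherwise Lemma~\ref{lem:trace} applies, for large $n$, to $A=J/(C\sqrt n)$ and $B=P^*/(C\sqrt n)$ with any given $\varepsilon$. This is impossible, since $\langle A,B\rangle=C^{-2}$.

Since $\bp$ is reduced, the remaining case is $\bp=\bp_02$, where $\bp_0$ has length $d\ge1$ and ends in $1$ or $\infty$. By duality we may assume that it ends in $1$. For $i\in\NN_n^d$ and $\omega\in\NN_N^{m_0}$, define operators on $\ell_2^n$ by
\[
A_i(\omega)\xi=J(e_i\otimes\xi)(\omega)\in\ell_\bw^N,\quad B_i(\omega)\xi=P^*(e_i\otimes\xi)(\omega)\in\ell_{\bw'}^N.
\]
We have $\sum_\omega\langle A_i(\omega),B_i(\omega)\rangle=n$ and $\norm{\ell(A_i(\cdot))}_\bz\le C\sqrt n$.

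Fix a row $R$ and independent standard Gaussian vectors $(\gamma^i)_{i\in R}$ in $\ell_2^n$. Put $\beta(\omega)=\EE\|\sum_{i\in R}B_i(\omega)\gamma^i\|$. Then $\ell(B_i(\omega))\le\beta(\omega)$ for $i\in R$. Since $\bp_0'$ ends in $\infty$, Gaussian concentration gives
\[
\norm\beta_{\bz'}\le C\,\EE\max_{i\in R}\|\gamma^i\|_2\le C\big(\sqrt n+\sqrt{2\log n}\big)\le3C\sqrt n.
\]
Let $\delta$ be given by Lemma~\ref{lem:trace} for $\varepsilon=1/(6C^2)$, and set
\[
D_i=\{\omega\colon\norm{B_i(\omega)}>\delta\beta(\omega)\},\quad i\in R.
\]
By \eqref{eq:Gauss}, applied to $(\xi_i)_{i\in R}\mapsto\sum_iB_i(\omega)\xi_i$, each $\omega$ lies in at most $K(\delta)$ of these sets. Moreover,
\[
\sum_{\omega\notin D_i}|\langle A_i(\omega),B_i(\omega)\rangle|\le\varepsilon\sum_\omega\ell(A_i(\omega))\beta(\omega)\le\frac n2.
\]
So there is $l(i)\in\NN_n$ with $\langle\chi_{D_i}Je_{i,l(i)},P^*e_{i,l(i)}\rangle\ge1/2$.

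Do this in every row, and put
\[
a_i=\chi_{D_i}|Je_{i,l(i)}|\otimes e_i,\quad b_i=2|P^*e_{i,l(i)}|\otimes e_i.
\]
By \eqref{eq:square} and its dual version, both hypotheses of Proposition~\ref{prop:disjoint} hold for $\bp_0$ and $\bq2$. Hence $\bp_0$ is a subsequence of $\bz$. The last letter of $\bz$ lies in $(1,\infty)$, while $\bp_0$ ends in $1$. So that letter is not used, and it can be matched with the final $2$ of $\bp$.
\end{proof}

\section{Operators on nonlocally convex \texorpdfstring{$L_\bp$}{Lp}-spaces}\label{sec:operators}\noindent
Throughout this section $\bu$ and $\bv$ are nonempty words whose last letters are smaller than a fixed number $r<1$. Their cubes are $\Omega$ and $\Omega'$, and $u$ is the last letter of $\bu$. We fix a space $\XX$ over $\bu$, a space $\YY$ over $\bv$ with fiber $F$, and an operator $T\colon\XX\to\YY$.

Given $0\le\phi\in L_\bu$ and a countable measurable partition $(D_j)$ of $\Omega$, there is a measurable $t\colon\Omega\to[0,1]$ such that
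\begin{equation}\label{eq:split}
\Big\|\sum_j\chi_{D_j}(c_j\circ t)\,\phi\Big\|_\bu\le\norm\phi_\bu\sup_j\norm{c_j}_u
\end{equation}
for all bounded Borel functions $c_j$ on $[0,1]$. Indeed, fix all variables but the last one, $\xi$. On $D_j$, let $t$ be the normalized distribution function of the measure $\chi_{D_j}\phi^u\,d\xi$, or zero if this measure vanishes. Then $t$ is uniformly distributed with respect to that measure, and \eqref{eq:split} follows by integrating in $\xi$.

In particular, each $f\in\XX$ is a sum of $N$ functions of norm at most $N^{-1/u}\norm f$. Hence $\XX^*=\{0\}$.

\begin{lemma}\label{lem:dom}
There is $C_0=C_0(\bu,\bv,r)$ such that, for every sequence $(f_k)$ in $\XX$,
\[
\Big\|\Big(\sum_k[Tf_k]^r\Big)^{1/r}\Big\|_\bv\le C_0\norm T\,\Big\|\Big(\sum_k[f_k]^r\Big)^{1/r}\Big\|_\bu.
\]
\end{lemma}
\begin{proof}
We may assume that the sequence is finite. Let $s$ be the smallest letter of $\bu\bv$. Let $\theta$ be a symmetric random variable such that $|\theta|$ is positive $r$-stable; subscripts will indicate independent copies. Recall that $\sum_kc_k|\theta_k|$ has the law of $(\sum_kc_k^r)^{1/r}|\theta|$ for $c_k\ge0$, that $\EE|\theta|^u<\infty$, and that $\PP(|\theta|>\lambda)\ge c\lambda^{-r}$ for $\lambda\ge1$ and some $c>0$.

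If $z_k\in F$ and $\sum_k\norm{z_k}^r=1$, L\'evy's inequality gives
\[
2\,\PP\Big(\Big\|\sum_k\theta_kz_k\Big\|>1\Big)\ge\PP\big(\max_k\norm{\theta_kz_k}>1\big)\ge1-e^{-c}.
\]
By homogeneity, every finite family in $F$ satisfies
\begin{equation}\label{eq:stable}
\Big(\sum_k\norm{z_k}^r\Big)^{1/r}\le C_1\Big(\EE\Big\|\sum_k\theta_kz_k\Big\|^s\Big)^{1/s}.
\end{equation}

Put $\phi=(\sum_k[f_k]^r)^{1/r}$. Rounding up the ratios $[f_k]/\phi$, we find a finite partition $(D_j)$ of $\Omega$ and $c_{kj}\ge0$ such that $[f_k]\le c_{kj}\phi$ on $D_j$ and $\sum_kc_{kj}^r\le2$. Take $t$ as in \eqref{eq:split}. Divide $[0,1]$ into $N$ equal intervals, and let $D_{jl}$ be the part of $D_j$ that $t$ maps into the $l$th interval. Set
\[
f=\sum_{k,j,l}\theta_{kjl}\chi_{D_{jl}}f_k,\quad\zeta_{jl}=\sum_kc_{kj}|\theta_{kjl}|.
\]
Since $r<1$, we have $[Tf_k]^r\le\sum_{j,l}[T(\chi_{D_{jl}}f_k)]^r$. Thus \eqref{eq:stable} and Minkowski's inequality in $L_{\bv/s}$ give
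\[
\Big\|\Big(\sum_k[Tf_k]^r\Big)^{1/r}\Big\|_\bv\le C_1(\EE\norm{Tf}^s)^{1/s}\le C_1\norm T(\EE\norm f^u)^{1/u}.
\]
By \eqref{eq:split}, $\norm f^u\le\norm\phi_\bu^u\max_jN^{-1}\sum_{l=1}^N\zeta_{jl}^u$. By the law of large numbers in $L_1$, the mean of this maximum tends to $\max_j\EE\zeta_{j1}^u\le2^{u/r}\EE|\theta|^u$ as $N\to\infty$.
\end{proof}

The next lemma is needed because $\bu$ may have infinite letters. Its proof uses an idea from the theory of narrow operators: a separable range forces an operator to almost annihilate a difference of two signs (see \cite{PR}).

\begin{lemma}\label{lem:sigma}
Let $(D_j)_{j=1}^\infty$ be a measurable partition of $\Omega$ and let $f\in\XX$. Then $Tf(y)=\sum_jT(\chi_{D_j}f)(y)$ for a.e.\ $y$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:dom} and \ref{P2}, the series converges absolutely a.e., and the difference of the two sides defines a bounded operator $U\colon\XX\to\YY$. This operator annihilates functions supported in finitely many sets $D_j$. Using \ref{P3}, regard $U$ as an operator into a separable $s$-normed space.

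Given $f$, take $t$ as in \eqref{eq:split} for $\phi=[f]$. Let $(\varepsilon_k)$ be the Rademacher functions, and put
\[
f_\alpha=\sum_j\chi_{D_j}(\varepsilon_{\lfloor j\alpha\rfloor}\circ t)f,\quad\alpha\in[1,2].
\]
By separability, for each $\delta>0$ there are $\alpha\ne\beta$ with $\norm{U(f_\alpha-f_\beta)}\le\delta$. Let $\tilde f$ be obtained from $f+(f_\alpha-f_\beta)/2$ by making it zero on the finitely many $D_j$ with $\lfloor j\alpha\rfloor=\lfloor j\beta\rfloor$. By \eqref{eq:split}, $\|\tilde f\|\le\kappa\norm f$, where
\[
\kappa=(1/2+2^u/4)^{1/u}<1.
\]
Therefore $\norm{Uf}^s\le(\kappa\norm U\norm f)^s+\delta^s$. It follows that $\norm U\le\kappa\norm U$, so $U=0$.
\end{proof}

\begin{theorem}\label{thm:kernel}
For each $f\in\XX$ there is a kernel $k_f\colon\Omega'\times\Omega\to F$, with every section $k_f(y,\cdot)$ absolutely summable, such that the following hold.
\begin{enumerate}[label=(\alph*)]
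\item\label{K:a} For every bounded Borel function $g$ on $\Omega$,
\[
T(gf)(y)=\sum_{x\in\Omega}g(x)k_f(y,x)\quad\text{for a.e.\ }y.
\]
\item\label{K:b} For every sequence $(f_m)$ in $\XX$,
\[
\Big\|\Big(\sum_m\sum_x\norm{k_{f_m}(\cdot,x)}^r\Big)^{1/r}\Big\|_\bv\le C_0\norm T\,\Big\|\Big(\sum_m[f_m]^r\Big)^{1/r}\Big\|_\bu.
\]
\item\label{K:c} The norm of any linear combination of kernels is a Borel function on $\Omega'\times\Omega$, and $k_f(\cdot,\sigma(\cdot))\in\YY$ for every Borel map $\sigma\colon\Omega'\to\Omega$.
\item\label{K:d} Given $f_1$, $f_2$ and a bounded Borel function $g$, for a.e.\ $y$ we have $k_{gf_1+f_2}(y,x)=g(x)k_{f_1}(y,x)+k_{f_2}(y,x)$ for all $x$.
\end{enumerate}
\end{theorem}
\begin{proof}
Identify $\Omega$, as a Borel space, with $\{0,1\}^\NN$, and let $\mathcal D_n$ be its partition into cylinders of length $n$. By Lemma~\ref{lem:dom}, the increasing limit
\[
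\psi=\lim_n\Big(\sum_{D\in\mathcal D_n}[T(\chi_Df)]^r\Big)^{1/r}
\]
belongs to $L_\bv$. So, for $y$ outside a Borel null set, $\nu_y(D)=T(\chi_Df)(y)$ is an additive function on the countable algebra of clopen sets, with variation at most $\psi(y)<\infty$. By compactness it is countably additive, and hence extends to an $F$-valued Borel measure of bounded variation. Set $\nu_y=0$ on the exceptional set, and define
\[
k_f(y,x)=\nu_y(\{x\})=\lim_n\sum_{D\in\mathcal D_n}\chi_D(x)\nu_y(D).
\]
Since cylinders separate points, $\sum_x\norm{k_f(y,x)}^r\le\psi(y)^r$. Applying Lemma~\ref{lem:dom} to the functions $\chi_Df_m$ now gives \ref{K:b}. The limit formula and \ref{P2} give \ref{K:c}.

The measure $\lambda=\nu_y-\sum_xk_f(y,x)\delta_x$ has no point masses, and neither has its variation. By compactness, $\max_{D\in\mathcal D_n}\norm{\lambda(D)}\to0$. Also $\sum_{D\in\mathcal D_n}\norm{\lambda(D)}^r\le2\psi(y)^r$. Since $r<1$, we get $\sum_{D\in\mathcal D_n}\norm{\lambda(D)}\to0$, so $\lambda=0$.

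Thus \ref{K:a} holds for indicators of clopen sets. By Lemma~\ref{lem:sigma}, the Borel sets for whose indicators it holds form a Dynkin system. So it holds for all Borel indicators and, by uniform approximation, for all bounded Borel $g$. Finally, \ref{K:a} for the countably many clopen sets determines $k_f(y,\cdot)$ for a.e.\ $y$. This uniqueness gives \ref{K:d}.
\end{proof}

\section{Isomorphic classification of \texorpdfstring{$L_\bp$}{Lp}-spaces}\label{sec:proof}\noindent
We now use the kernels to compare heads and tails separately.

\begin{proposition}\label{prop:head}
Let $\bu$ and $\bv$ be nonempty reduced words whose last letters are smaller than one. Let $\ba$ and $\bb$ be convex words, with $\ba$ reduced. If the spaces $L_\bu(\ell_\ba^n)$, $n\in\NN$, are uniformly complemented in $L_{\bv\bb}$, then $\bu=\bv$ and $\ba\preceq\bb$.
\end{proposition}
\begin{proof}
Choose $r$ as in Section~\ref{sec:operators}. Fix $n$, put $E=\ell_\ba^n$, $\XX=L_\bu(E)$ and $\YY=L_{\bv\bb}$, and take $J\colon\XX\to\YY$ and $P\colon\YY\to\XX$ with $PJ=\Id$. Denote their kernels by $k^J$ and $k^P$. We may assume that $C_0\norm J$ and $C_0\norm P$ are bounded by a constant $C$ independent of $n$.

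\emph{Step 1: decomposing the identity.} Identify $e\in E$ with a constant function. Working with a basis of $E$, choose $k_e^J$ linear in $e$, and write $k_e^J(y,x)=G(y,x)e$. Then $\psi=(\sum_x\norm{G(\cdot,x)}^r)^{1/r}\in L_\bv$.

By the Lusin--Novikov theorem \cite[Theorem 18.10]{Ke}, a Borel subset of a product of standard Borel spaces with countable sections is a countable disjoint union of graphs of Borel maps with Borel domains. Apply it to the union of the support of $G$ and $\Omega'\times Z$, where $Z\subset\Omega$ is countably infinite. Choosing successively the first unused point that maximizes $\norm{G(y,\cdot)}$, we obtain Borel maps $\sigma_m\colon\Omega'\to\Omega$ such that the points $\sigma_m(y)$ are distinct, include the support of $G(y,\cdot)$, and make $\norm{G(y,\sigma_m(y))}$ nonincreasing in $m$. Hence
\[
\sum_{m>M}\norm{G(y,\sigma_m(y))}\le M^{1-1/r}\psi(y).
\]
Put $h_m(e)=G(\cdot,\sigma_m(\cdot))e\in\YY$. For bounded Borel $g$, Theorem~\ref{thm:kernel} gives $J(ge)=\sum_m(g\circ\sigma_m)h_m(e)$, with convergence in norm by the last estimate, and
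\begin{equation}\label{eq:Jbound}
\Big\|\sup_m|g\circ\sigma_m|\,[h_m(e)]\Big\|_\bv\le C\norm g_\bu\norm e.
\end{equation}

Choose the kernels $k^P_{h_m(e)}$ linear in $e$ as well. Applying $P$, we get
\[
g(x)e=\sum_m\sum_yg(\sigma_m(y))\,k^P_{h_m(e)}(x,y)\quad\text{for a.e.\ }x.
\]
The double series converges absolutely a.e.\ by Theorem~\ref{thm:kernel}\ref{K:b}. Let $g$ run over the indicators of a countable generating algebra. For a.e.\ $x$ we obtain an equality of two $E$-valued measures on $\Omega$. Evaluating them at $\{x\}$ gives
\begin{equation}\label{eq:diag}
e=\sum_m\ \sum_{y\colon\sigma_m(y)=x}k^P_{h_m(e)}(x,y).
\end{equation}

The Borel sets
\[
\{(x,y)\colon\sigma_m(y)=x,\ k^P_{h_m(e)}(x,y)\ne0\text{ for some }e\},\quad m\in\NN,
\]
are pairwise disjoint, and their sections at each $x$ are countable. Split them into disjoint graphs of Borel maps $\tau_l\colon S_l\to\Omega'$, $l\in\NN$, where the $l$th graph lies in the set with index $m(l)$. Since $\sigma_{m(l)}\circ\tau_l=\Id$, the map $\tau_l$ is a Borel isomorphism onto a Borel set. Define $P_l\colon\YY\to\XX$ by $P_lh(x)=k^P_h(x,\tau_l(x))$ on $S_l$, and $P_lh=0$ elsewhere. By Theorem~\ref{thm:kernel} and \eqref{eq:diag},
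\begin{gather}
P_l(gh)=(g\circ\tau_l)P_lh\quad\text{for bounded Borel $g$ on $\Omega'$},\label{eq:module}\\
\Big\|\Big(\sum_l[P_lh]^r\Big)^{1/r}\Big\|_\bu\le C\norm h,\label{eq:Pbound}\\
\sum_lP_l\big(h_{m(l)}(e)\big)(x)=e\quad\text{for a.e.\ }x.\label{eq:identity}
\end{gather}

\emph{Step 2: the heads.} Fix a unit vector $e$. By \eqref{eq:identity} there are $l$, $\delta>0$ and a Borel set $S\subseteq S_l$ of positive measure on which $[P_lh]\ge\delta$, where $h=h_{m(l)}(e)$. Put $\sigma=\sigma_{m(l)}$ and $w=\chi_{\tau_l(S)}[h]$. If $g$ is bounded, Borel and vanishes off $S$, then \eqref{eq:module} gives
\[
P_l\big((g\circ\sigma)\chi_{\tau_l(S)}h\big)=gP_lh.
\]
So, by \eqref{eq:Pbound} and \eqref{eq:Jbound},
\[
\delta C^{-1}\norm g_\bu\le\norm{(g\circ\sigma)w}_\bv\le C\norm g_\bu.
\]
By monotone convergence this also holds for unbounded $g$. Recall that $\sigma$ is a Borel bijection from $\tau_l(S)$ onto $S$. By \eqref{eq:convexify}, for each $t>0$ the map $g\mapsto(g\circ\sigma)w^{1/t}$ is therefore an isomorphism from $L_{t\bu}|_S$ onto $L_{t\bv}|_{\{w>0\}}$.

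Choose $t$ so that all letters of $t\bu$ and $t\bv$ exceed $2$. Bands are complemented, so Lemma~\ref{lem:band}, Lemma~\ref{lem:approx} and Theorem~\ref{thm:local} show that each of $t\bu$ and $t\bv$ is a subsequence of the other. Hence $\bu=\bv$.

\emph{Step 3: the tails.} By \eqref{eq:identity}, there is $L$ such that the operator
\[
e\mapsto\sum_{l\le L}P_l\big(h_{m(l)}(e)\big)(x)
\]
is at distance less than $1/2$ from $\Id_E$ for all $x$ in a set of positive measure. Norm convergence in $\XX$ implies convergence in measure. So Lemma~\ref{lem:approx} provides $N$, $I$ and $Q$ such that the same holds, on a Borel set $S$ of positive measure, with $IQh_{m(l)}(e)$ in place of $h_{m(l)}(e)$.

Shrink $S$ so that $\Lambda=\{l\le L\colon x\in S_l\}$ does not depend on $x\in S$. The points $\tau_l(x)$, $l\in\Lambda$, are distinct. Using a countable base of $\Omega'$, we can shrink $S$ again so that the sets $\tau_l(S)$, $l\in\Lambda$, are pairwise disjoint.

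For $x\in S$ and $l\in\Lambda$, define $\alpha_l(x)\colon E\to\ell_\bb^N$ and $\beta_l(x)\colon\ell_\bb^N\to E$ by
\[
\alpha_l(x)e=\big(Qh_{m(l)}(e)\big)(\tau_l(x)),\quad\beta_l(x)z=(P_lIz)(x),
\]
using Borel representatives linear in $e$ and $z$. By \eqref{eq:module} and truncation, every Borel $\phi\in L_\bv(\ell_\bb^N)$ satisfies $P_lI\phi(x)=\beta_l(x)\phi(\tau_l(x))$ a.e.\ on $S$. In particular,
\begin{equation}\label{eq:near}
\Big\|\Id_E-\sum_{l\in\Lambda}\beta_l(x)\alpha_l(x)\Big\|<\frac12\quad\text{a.e.\ on }S.
\end{equation}

Choose unit vectors $z_l(x)\in\ell_\bb^N$, Borel in $x$, with $\norm{\beta_l(x)z_l(x)}\ge\norm{\beta_l(x)}/2$. Given $e\in E$ and a Borel set $S'\subseteq S$, define
\[
\phi(\tau_l(x))=\norm{\alpha_l(x)e}z_l(x),\quad x\in S',\ l\in\Lambda,
\]
and $\phi=0$ elsewhere. Since $Q$ does not increase $[\,\cdot\,]$, \eqref{eq:Jbound} gives $\norm\phi\le C\norm{\chi_{S'}}_\bu\norm e$. Applying \eqref{eq:Pbound} to $I\phi$, we get
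\[
\Big\|\chi_{S'}\Big(\sum_{l\in\Lambda}\norm{\beta_l}^r\norm{\alpha_le}^r\Big)^{1/r}\Big\|_\bu\le D\norm{\chi_{S'}}_\bu\norm e,\quad D=2C^2.
\]
As $S'$ is arbitrary, the function multiplying $\chi_{S'}$ is at most $D\norm e$ a.e.\ on $S$. Fix a point $x$ where \eqref{eq:near} holds and where this bound holds for a countable dense set of vectors $e$. Put $A_l=\norm{\beta_l(x)}\alpha_l(x)$ and $B_l=\beta_l(x)/\norm{\beta_l(x)}$, omitting those $l$ with $\beta_l(x)=0$. Then
\[
\norm{B_l}=1,\quad\sum_l\norm{A_le}^r\le D^r\norm e^r,\quad\Big\|\Id_E-\sum_lB_lA_l\Big\|<\frac12.
\]

Let $\delta^{1-r}D^r=1/4$, and suppose that $\norm{A_l}>\delta$ for exactly $M$ indices $l$. For these, choose unit vectors $\xi_l$ with $\norm{A_l\xi_l}>\delta$, and let $e=\sum_l\pm\xi_l$ with random signs. For each such $l$, $\norm{A_le}>\delta$ with probability at least $1/2$. Hence $M\delta^r/2\le D^rM^r$, and $M$ is bounded by an integer $K$ independent of $n$. The other indices satisfy
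\[
\sum\norm{A_le}\le\delta^{1-r}D^r\norm e=\norm e/4,\quad e\in E.
\]
Discarding them leaves an operator within $3/4$ of $\Id_E$. Thus
\[
\ell_\ba^n\cp_{4D}\ell_1^K(\ell_\bb^N).
\]
If $\bb$ is empty, then $\dim\ell_\ba^n\le K$ for all $n$, so $\ba$ is empty. Otherwise $\ell_1^K(\ell_\bb^N)\cp_K\ell_\bb^{KN}$, and Theorem~\ref{thm:local} gives $\ba\preceq\bb$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Comp}]
Sufficiency is Lemma~\ref{lem:easy}. Suppose that $L_\bp\cp L_\bq$. A word with empty head gives a Banach space, and any other word gives a space with trivial dual. Both properties pass to complemented subspaces, so the two heads are both empty or both nonempty. In the first case, apply Lemmas~\ref{lem:band} and~\ref{lem:approx} and Theorem~\ref{thm:local}. In the second, apply Lemma~\ref{lem:band} and Proposition~\ref{prop:head}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
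By Lemma~\ref{lem:easy}, it suffices to show that reduced words with isomorphic spaces are equal. By Theorem~\ref{thm:Comp}, they have the same head, and their tails satisfy $\ba\preceq\bb\preceq\ba$. So the tails have the same length and agree except possibly in the last letter. If the last letters differed, the two relations would force each of them to be $2$, which is absurd.
\end{proof}

\section{Bochner spaces and complemented copies of \texorpdfstring{$\ell_p$}{lp}}\label{sec:Bochner}\noindent
Let $\BB_\bp$ be the iterated Bochner space $L_{p_1}(L_{p_2}(\cdots L_{p_d}))$, in which strong measurability is required at each level. It is a closed subspace of $L_\bp$. Call $\bp$ \emph{admissible} if no letter of its head, other than possibly the first, is infinite. All convex words and all words of length two are admissible.

\begin{proposition}\label{prop:Bochner}
If $\bp$ and $\bq$ are admissible and $\BB_\bp\cp\BB_\bq$, then $L_\bp\cp L_\bq$. In particular, $\BB_\bp\simeq\BB_\bq$ implies $\bp^\circ=\bq^\circ$.
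\end{proposition}
\begin{proof}
Split $\bp=\bu\ba$ and $\bq=\bv\bb$ into head and tail. Merging equal finite letters, we may assume that $\bu$ and $\bv$ are reduced. The maps of Lemma~\ref{lem:band} show that the spaces $L_\bu(\ell_\ba^n)$, and hence the spaces $L_\bu(\ell_{\ba^\circ}^n)$, are uniformly complemented in $\BB_\bp$.

By admissibility, $\BB_\bq$ consists of the strongly measurable $\BB_\bb$-valued functions $h$ on the cube of $\bv$ with $[h]\in L_\bv$. So it satisfies \ref{P1}--\ref{P3}. The only other property of the ambient space used in Sections~\ref{sec:operators} and~\ref{sec:proof} is Lemma~\ref{lem:approx}, which we now check.

Treat the variables of $\bv$ as a single variable. Define \emph{elementary} functions recursively: scalars are elementary, and a function is elementary if, as a function of its first variable, it is constant on each member of a countable measurable partition and has elementary values. Elementary functions of finite norm belong to $\BB_\bq$ and are dense in it. So we may assume that $H$ consists of such functions. Pointwise Borel operations on finitely many functions preserve this class, and so does taking an integral or a norm in the last variable. Hence all functions constructed in the proof of Lemma~\ref{lem:approx} are elementary, and $I$ takes values in $\BB_\bq$.

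The proof of Theorem~\ref{thm:Comp} now gives $\bu=\bv$ and $\ba^\circ\preceq\bb$, so $L_\bp\cp L_\bq$ by Lemma~\ref{lem:easy}. The last assertion follows because the proof of Theorem~\ref{thm:Main} used only mutual complemented embeddability.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Two}]
Two different words $(q,p)$ and $(s,r)$ have the same reduced form exactly when $1<q=s<\infty$ and $\{p,r\}=\{2,q\}$. Apply Proposition~\ref{prop:Bochner} and \eqref{eq:Pel}.
\end{proof}

In the same way, Theorem~\ref{thm:Main} holds for the Bochner spaces of admissible words without two consecutive infinite letters. Some restriction is necessary, since $\BB_{(\infty,\infty)}\not\simeq L_\infty$ (see \cite[Section 2]{AB}). We do not classify the remaining Bochner spaces.

Finally, Ansorena and Bello ask at the end of \cite[Section 5]{AB} whether $\ell_p\cp L_1(L_r)$ when $2<p<r<\infty$. The answer is negative.

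\begin{corollary}
Let $\bq$ be a convex word and $1\le p\le\infty$. Then $\ell_p\cp L_\bq$ if and only if either $p$ is a letter of $\bq$, or $p=2$ and $\bq$ has a letter in $(1,\infty)$.
\end{corollary}
\begin{proof}
The condition says that $(p)\preceq\bq$. It is necessary by Lemma~\ref{lem:approx} and Theorem~\ref{thm:local}. It is sufficient by Lemma~\ref{lem:easy}, because $\ell_p\cp L_p$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AA} F. Albiac and J. L. Ansorena, \emph{On the mutually non isomorphic $\ell_p(\ell_q)$ spaces, II}, Math. Nachr. \textbf{288} (2015), 5--9.
\bibitem{AB} J. L. Ansorena and G. Bello, \emph{Mutually non isomorphic mixed-norm Lebesgue spaces}, arXiv:2411.10576.
\bibitem{AB2} J. L. Ansorena and G. Bello, \emph{Embeddability of $\ell_p$-spaces into mixed-norm Lebesgue spaces in connection with the validity of vector-valued extensions of the Riesz--Fischer Theorem}, arXiv:2502.13561.
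\bibitem{BP} A. Benedek and R. Panzone, \emph{The spaces $L^P$, with mixed norm}, Duke Math. J. \textbf{28} (1961), 301--324.
\bibitem{CK} P. G. Casazza and N. J. Kalton, \emph{Uniqueness of unconditional bases in $c_0$-products}, Studia Math. \textbf{133} (1999), 275--294.
\bibitem{CM} P. Cembranos and J. Mendoza, \emph{On the mutually non isomorphic $\ell_p(\ell_q)$ spaces}, Math. Nachr. \textbf{284} (2011), 2013--2023.
\bibitem{K78} N. J. Kalton, \emph{The endomorphisms of $L_p$ $(0\le p\le1)$}, Indiana Univ. Math. J. \textbf{27} (1978), 353--381.
\bibitem{K80} N. J. Kalton, \emph{Linear operators on $L_p$ for $0<p<1$}, Trans. Amer. Math. Soc. \textbf{259} (1980), 319--355.
\bibitem{K81} N. J. Kalton, \emph{Isomorphisms between $L_p$-function spaces when $p<1$}, J. Funct. Anal. \textbf{42} (1981), 299--337.
\bibitem{Ke} A. S. Kechris, \emph{Classical descriptive set theory}, Graduate Texts in Mathematics, vol. 156, Springer, New York, 1995.
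\bibitem{Kw} S. Kwapie\'n, \emph{On the form of a linear operator in the space of all measurable functions}, Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys. \textbf{21} (1973), 951--954.
\bibitem{Loz} G. Ya. Lozanovskii, \emph{On some Banach lattices}, Siberian Math. J. \textbf{10} (1969), 419--431.
\bibitem{Pel} A. Pe{\l}czy\'nski, \emph{Projections in certain Banach spaces}, Studia Math. \textbf{19} (1960), 209--228.
\bibitem{PR} M. Popov and B. Randrianantoanina, \emph{Narrow operators on function spaces and vector lattices}, De Gruyter Studies in Mathematics, vol. 45, De Gruyter, Berlin, 2013.
\bibitem{Ray} Y. Raynaud, \emph{Sous-espaces $l^r$ et g\'eom\'etrie des espaces $L^p(L^q)$ et $L^\phi$}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{301} (1985), 299--302.
\end{thebibliography}
\end{document}
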